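\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{cor}{Corollary}[subsection]
\newtheorem{lem}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{df}{Definition}[subsection]
\newtheorem{exs}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[subsection]
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hook}{\lrcorner\,}

\begin{document}

\title{Quaternion-K\"ahler manifolds from the moduli\\ of compact hyper-K\"ahler manifolds}
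\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The first part concerns the family of all hyper-K\"ahler metrics on a compact irreducible
hyper-K\"ahler manifold $X^{4m}$. We show that the harmonic $2$-forms of the fibres have a
canonical closed extension to the total space, and that this extension is governed by one
symmetric tensor, the \emph{Green tensor} of the family.

In the second part we deduce that a torus bundle over the family, with one more real coordinate,
carries a canonical quaternion-K\"ahler metric of negative scalar curvature on an explicit open
set. Its dimension is $4N$ with $N=m+b_2(X)-2$, its holonomy is $\Sp(N)\Sp(1)$, and every metric
of the family is a reduction of its hyper-K\"ahler cone. For K3 surfaces the dimension is $84$.
Over compact sets of moduli the metric can be deformed so as to acquire a quaternionic contact
conformal infinity. Conversely, we describe all quaternion-K\"ahler metrics with a torus action of
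this type. The cusp over a degenerate $3$-$(\alpha,\delta)$-Sasaki manifold is the special case in
which the hyper-K\"ahler metric does not vary.
\end{abstract}

\tableofcontents

\section{Introduction and basic notions}

\subsection{Introduction and summary}

The $3$-$(\alpha,\delta)$-Sasaki manifolds of Agricola and Dileo \cite{AD} come in three types,
according to the sign of $\alpha\delta$. Their transverse geometry is quaternion-K\"ahler of positive
scalar curvature, hyper-K\"ahler, or quaternion-K\"ahler of negative scalar curvature. Compact smooth
bases of the first kind are symmetric, by the recent proofs of the LeBrun--Salamon conjecture
\cite{OAI,HLW}. Bases of the second kind are supplied in families by Yau's theorem. For the third
kind there is no existence theorem of comparable scope.

One passage from the second type to the third is known. If the three K\"ahler classes of a compact
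hyper-K\"ahler manifold $(X,g_X,\omega_i)$ span a rational subspace, there is a $T^3$-bundle over $X$
with connection forms $\theta_i$ satisfying $d\theta_i=\omega_i$. This is a degenerate
$3$-$(\alpha,\delta)$-Sasaki manifold, and
\begin{equation}\label{cusp}
\frac{1}{s^2}\Big(ds^2+\sum_i\theta_i^2\Big)+\frac1s\,g_X
\end{equation}
is a quaternion-K\"ahler metric of negative scalar curvature \cite{AFISUV,Fow}. Up to scale, only
countably many hyper-K\"ahler metrics qualify, and they are treated one at a time.

We show that \emph{the whole moduli space} of hyper-K\"ahler metrics on $X$ can be assembled in a
single quaternion-K\"ahler manifold, without any condition on the periods. The transverse metric then
varies, and one would expect a nonlinear overdetermined system on the moduli space. It turns out that
a Poisson equation on each fibre suffices.

\subsubsection*{Part one (Sections 1--2)}

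Let $V\subset H^2(X,\R)$ be a rational subspace on which the Beauville--Bogomolov form $q$ has
signature $(3,r)$. The main case is $V=H^2(X,\R)$. We consider families $\pi:\X\to B$ of
hyper-K\"ahler metrics whose period map to the Grassmannian of positive $3$-planes in $V$ is a local
diffeomorphism. Write $e_i$ for the K\"ahler classes, $V^-$ for their orthogonal complement,
$h=-q|_{V^-}$, and $\nu_i$ for the $V^-$-component of $de_i$.

In Theorem \ref{theo.F} we construct a \emph{canonical $2$-form} $\F$ on $\X$. It is closed, takes
values in $V^*$, and restricts on each fibre to the harmonic representatives $F(c)$ of the classes
$c\in V$. The central result of this part is Theorem \ref{theo.G}. It states that
\begin{equation}\label{intro.adm}
\F(e_i)=\omega_i+G(\nu_j\wedge\nu_k),\qquad
\Delta\, G(c,c')=2m\,h(c,c')-\langle F(c),F(c')\rangle ,
\end{equation}
for a symmetric bilinear form $G$ on $V^-$, which we call the \emph{Green tensor}. A local computation
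gives the first identity only up to an error that depends on the moduli. The main point is that a
normalization of $\F$ by fibre integration removes this error globally.

\subsubsection*{Part two (Sections 3--5)}

The form $\F$ is the curvature of a connection $\theta$ on a torus bundle $P\to\X$. Put
$\theta_i=\theta(e_i)$ and $\theta^-=\theta|_{V^-}$. Our main result, Theorem \ref{theo.main}, says
that
\begin{equation}\label{metric}
g=\frac{1}{s^2}\Big(ds^2+\sum_i\theta_i^2\Big)
+\frac1s\Big(g_X+\sum_i\Psi(\nu_i,\nu_i)+\Psi^{-1}(\theta^-,\theta^-)\Big),\qquad \Psi:=s\,h+G,
\end{equation}
is quaternion-K\"ahler wherever $s>0$ and $\Psi>0$. For $r=0$ this is \eqref{cusp}. The metric has full
holonomy and is not locally homogeneous (Theorem \ref{theo.prop}). Its hyper-K\"ahler cone has all the
metrics of the family as reductions, and it yields $3$-$(\alpha,\delta)$-Sasaki manifolds for every
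$\alpha\delta<0$ (Section \ref{sec.cone}). In Theorem \ref{theo.qc} we deform it so that it reaches a
quaternionic contact boundary at $s=0$. Theorem \ref{theo.class} is a converse: formula \eqref{metric}
describes every quaternion-K\"ahler metric with a torus action of this type and compact irreducible
reductions. The appendix treats the known deformation types.

The construction has clear limits. The metrics are not complete in general, and for K3 surfaces with
$r\geq1$ we prove that they are not. In particular, we do not decide whether there are compact
quaternion-K\"ahler manifolds of negative scalar curvature that are not locally symmetric.

Several ingredients come from earlier work. The closest results are those on \eqref{cusp} quoted
above. The block of \eqref{metric} containing $\Psi$ has the shape of the generalized Gibbons--Hawking
ansatz \cite{HKLR,PP}, whose quaternion-K\"ahler versions \cite{dWRV,Ion} have no compact fibre $X$.
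Omitting $X$ and $G$ gives the symmetric metric of $\SO_0(4,r+1)/\SO(4)\times\SO(r+1)$, familiar for
$r=19$ as a moduli space of string theory on K3; see \cite{AP}. The normalization of $\F$ is modelled
on that of the coupling form of a symplectic fibration \cite{GLS}. To our knowledge, the metrics
\eqref{metric} are new for $r\geq1$.

\begin{notation}
The triple $(i,j,k)$ always runs through the even permutations of $(1,2,3)$. We use
$\omega_i=g(I_i\cdot,\cdot)$ and $I_1I_2=I_3$. Complex structures act on $1$-forms by
$I(Y^\flat)=(IY)^\flat$. The Laplacian is $\Delta=\mathrm{div}\,\mathrm{grad}$, and
$|\omega_i|^2=2m$. For a bilinear form $G$ and vector-valued $1$-forms $\nu,\nu'$, we put
$G(\nu\wedge\nu')(u,v)=G(\nu(u),\nu'(v))-G(\nu(v),\nu'(u))$.
\end{notation}

\subsection{Review of hyper-K\"ahler and quaternion-K\"ahler manifolds}

A triple of $2$-forms belongs to a hyperhermitian metric exactly when, at each point, it is a sum of
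blocks
\begin{equation}\label{block}
\varepsilon^0\wedge\varepsilon^i+\varepsilon^j\wedge\varepsilon^k
\end{equation}
in an orthonormal coframe. If the three forms are closed, the metric is hyper-K\"ahler
\cite[Lemma 6.8]{Hit}. The unit quaternions act on forms pointwise, and we call a form
\emph{invariant} if they fix it.

Throughout, $X$ is a compact simply connected manifold of dimension $4m$, and its hyper-K\"ahler metrics
have holonomy $\Sp(m)$. We use the following standard facts \cite{Bea,Fuj,Huy}.
\begin{enumerate}[1)]
\item The Beauville--Bogomolov form $q$ is integral of signature $(3,b_2-3)$, and
$\int_Xc^{2m}=c_X\,q(c,c)^m$ with a rational constant $c_X>0$.
\item The classes $[\omega_i]$ are $q$-orthogonal and have the same positive square.
\item The harmonic representative of a class orthogonal to all $[\omega_i]$ is invariant. It is
therefore primitive of type $(1,1)$ for each $I_i$.
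\item There are no nonzero harmonic $1$-forms and no nonzero Killing fields.
\end{enumerate}

Call a triple of $2$-forms $(\gamma_1,\gamma_2,\gamma_3)$ \emph{tangent} if at each point
$\gamma_i=\omega_i(a\cdot,\cdot)+\omega_i(\cdot,a\cdot)$ for some endomorphism $a$. The derivative of a
curve of hyperhermitian triples is tangent.

\begin{lem}\label{lem.tangent}
If $F$ is an invariant $2$-form, then $(F,0,0)$ is tangent. If $(\gamma_i)$ is tangent, then
$\gamma_2+\sqrt{-1}\gamma_3$ has no $(0,2)$-part for $I_1$. If moreover $\gamma_2=\gamma_3=0$, then
$\gamma_1$ is primitive of type $(1,1)$ for $I_1$.
\end{lem}
\begin{proof}
Write $F=g(f\cdot,\cdot)$ and take $a=-\frac12I_1f$. The second claim holds because the kernel of
$\omega_2+\sqrt{-1}\omega_3$ is $T^{0,1}$. An endomorphism annihilating this form commutes with $I_1$
and is traceless, which gives the third.
\end{proof}

For quaternion-K\"ahler manifolds we need the following criterion. The first assertion is due to Swann
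\cite{Sw}. For the second, see \cite{AM}.

\begin{theo}\label{theo.swann}
Let $\Omega_i$ be the local fundamental forms of an almost quaternion-hermitian manifold of dimension
$4N\geq8$. If $d\Omega_i=A_k\wedge\Omega_j-A_j\wedge\Omega_k$ for some $1$-forms $A_i$, then the manifold
is quaternion-K\"ahler. The $A_i$ are then the connection forms of the quaternionic structure, and
\[
dA_i+A_j\wedge A_k=-\frac{\Scal}{4N(N+2)}\,\Omega_i .
\]
\end{theo}

\subsection{Families and the period Grassmannian}

Fix a rational subspace $V\subset H^2(X,\R)$ of signature $(3,r)$. Let $\Gr$ be the Grassmannian of
oriented positive $3$-planes in $V$; its components are contractible. For an oriented orthonormal frame
$(e_1,e_2,e_3)$ of the tautological plane, write
\begin{equation}\label{de}
de_i=\nu_i+\sigma_k\,e_j-\sigma_j\,e_k ,
\end{equation}
where $\nu_i$ takes values in $V^-=\langle e_1,e_2,e_3\rangle^\perp$. Put $h=-q|_{V^-}$. Differentiating
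$\sigma_i=q(de_j,e_k)$ gives
\begin{equation}\label{dsigma}
d\sigma_i+\sigma_j\wedge\sigma_k=h(\nu_j\wedge\nu_k).
\end{equation}
For a tangent vector $u$ we set $u_i=\nu_i(u)$. The map $u\mapsto(u_1,u_2,u_3)$ is an isomorphism onto
$(V^-)^3$. We say that $u$ is \emph{pure of type $i$} if $u_j=u_k=0$.

\begin{df}
A \emph{$V$-family} is a smooth fibre bundle $\pi:\X\to B$ with fibre $X$ over a connected base, with a
trivialization of the local system $H^2(X_b,\Z)$ and a smooth family of hyper-K\"ahler metrics on the
fibres. We require that the K\"ahler classes lie in $V$ and have square $1$, and that the resulting
period map $B\to\Gr$ is a local diffeomorphism.
\end{df}

By the local Torelli theorem and Yau's theorem \cite{Bea,Huy}, every hyper-K\"ahler metric with K\"ahler
classes in $V$ belongs to a $V$-family after rescaling. We pull back $e_i,\nu_i,\sigma_i$ to $B$. We write
$F(c)$ for the fibrewise harmonic representative of $c\in V$, so that $\omega_i=F(e_i)$.

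\section{The canonical $2$-form of a family}

\subsection{The harmonic connection}

If $\tilde u$ is a lift to $\X$ of a vector field $u$ on $B$, its flow permutes the fibres. Hence
$\L_{\tilde u}$ acts on fibrewise forms. The following infinitesimal form of the Torelli theorem is
well known; we include a proof.

\begin{lem}\label{lem.conn}
Every $u$ has a unique lift $\tilde u$ such that $\L_{\tilde u}\omega_i=F(\partial_ue_i)$ for $i=1,2,3$.
These lifts form a smooth horizontal distribution, independent of the frame.
\end{lem}
\begin{proof}
Take any lift and put $\gamma_i=\L_{\tilde u}\omega_i-F(\partial_ue_i)$. These forms are exact on each
fibre. The triple $F(\partial_ue_i)$ is an infinitesimal rotation of $(\omega_i)$ plus a triple of
invariant forms. So $(\gamma_i)$ is tangent, by Lemma \ref{lem.tangent}.

Thus $\gamma_2+\sqrt{-1}\gamma_3$ is exact and has no $(0,2)$-part. As $H^{0,1}=0$, it is the
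differential of a $(1,0)$-form, which we write as $Y\hook(\omega_2+\sqrt{-1}\omega_3)$ with $Y$ real.
Replacing $\tilde u$ by $\tilde u-Y$, we achieve $\gamma_2=\gamma_3=0$. Now $\gamma_1$ is exact and
primitive of type $(1,1)$. It is therefore harmonic, hence zero.

Two such lifts differ by a Killing field on each fibre, so they agree. The correction $Y$ solves an
injective overdetermined elliptic equation on each fibre, and so depends smoothly on the base point.
Both sides of the defining equation change in the same way under a change of frame.
\end{proof}

From now on, $\omega_i$, $g_X$ and all fibrewise forms are extended by zero on horizontal vectors. We
write $d_X$ for the differential along the fibres.

Let $\F$ be a closed $V^*$-valued $2$-form on $\X$. For $c\in V$, let $a(u,c)$ be the restriction of
$\tilde u\hook\F(c)$ to the fibres. Let $u,v$ be commuting vector fields on $B$, so that
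$Y=[\tilde u,\tilde v]$ is vertical. For constant $c$, Cartan's formulas give on each fibre
\begin{align}
\L_{\tilde u}\F(c)&=d_X\,a(u,c),\label{cartan1}\\
Y\hook\F(c)&=\L_{\tilde u}a(v,c)-\L_{\tilde v}a(u,c)+d_X\big(\F(c)(\tilde u,\tilde v)\big).\label{cartan2}
\end{align}

\subsection{Existence of the canonical form}

For a basis $(c_A)$ of $V$, put $\Theta=\sum q^{AB}\,\F(c_A)\wedge\F(c_B)$. This is a closed $4$-form. We
write $\Theta_0$ for its restriction to the fibres, and $\pi_*$ for fibre integration.

\begin{theo}[Existence of the canonical form]\label{theo.F}
Every $V$-family carries a unique closed $V^*$-valued $2$-form $\F$ such that
\begin{enumerate}[\normalfont i)]
\item $\F(c)$ restricts to $F(c)$ on each fibre;
\item each $a(u,c)$ is coclosed on the fibres;
\item $\pi_*(\F\wedge\Theta^m)=0$.
\end{enumerate}
A closed form satisfying only {\normalfont i)} and {\normalfont ii)} differs from $\F$ by a closed form
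pulled back from $B$. The periods of $\F$ lie in a lattice $\Lambda\subset V^*$ that depends only on $X$
and $V$.
\end{theo}
\begin{proof}
Work first over a ball with coordinates $b^\alpha$, and trivialize the bundle. Pull back the harmonic
forms of one fibre. On every other fibre they differ from $F$ by an exact form, with a primitive that
depends smoothly on $b$. Adding the differential of this primitive gives i). Adding
$d(\sum\phi_\alpha\,db^\alpha)$ preserves i) and changes $a(\partial_\alpha,\cdot)$ by $-d_X\phi_\alpha$.
So we can also achieve ii).

Consider the difference of two closed forms satisfying i) and ii). By \eqref{cartan1} its mixed
components are harmonic $1$-forms, hence zero. By \eqref{cartan2} its horizontal components are constant
on the fibres. It is thus a closed form $\kappa$ on the base.

Next we compute the effect of $\kappa$ on iii). Let $n=r+3=\dim V$. By Fujiki's relation, the bilinear
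form $\int_Xc\,c'\,\Theta_0^{m-1}$ on $V$ is invariant under the orthogonal group. Taking traces, we get
\begin{equation}\label{fujiki}
\int_Xc\,c'\,\Theta_0^{m-1}=\frac{q(c,c')}{n}\int_X\Theta_0^m .
\end{equation}
Replacing $\F$ by $\F+\kappa$ therefore changes $\pi_*(\F\wedge\Theta^m)$ by $C\kappa$, where
\[
C=\Big(1+\frac{2m}{n}\Big)\int_X\Theta_0^m .
\]
The Laplacian $\Delta_q$ of $(V,q)$ satisfies $\Delta_q\,q^p=2p(2p+n-2)\,q^{p-1}$. So
$\int_X\Theta_0^m=c_X\,\Delta_q^mq^m/(2m)!$, and $C$ is a positive rational number. Since
$\pi_*(\F\wedge\Theta^m)$ is closed, exactly one choice of $\kappa$ achieves iii). By uniqueness, the
local solutions agree on overlaps.

Finally, let a closed oriented surface $\Sigma$ map to $\X$, and pull the bundle back to $\Sigma$. Put
$V_\Z=V\cap H^2(X,\Z)$. As $H^1(X)=0$ and $H^3(\Sigma)=0$, the classes in $V_\Z$ extend to integral
classes on the total space. They define a class $\hat c$ with values in $V_\Z^*$. By the computation
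above,
\[
[\F]=\hat c-C^{-1}\pi^*\pi_*(\hat c\,\hat\Theta^m),
\]
where $\hat\Theta$ is formed from $\hat c$. The period of $\F$ over $\Sigma$ thus lies in
$\Lambda=\frac1{D}V_\Z^*$, for an integer $D$ determined by $C$, $m$ and the denominators of $q^{AB}$.
\end{proof}

\begin{df}
We call $\F$ the \emph{canonical form} of the family.
\end{df}

\subsection{The Green tensor}

\begin{theo}[Structure of the canonical form]\label{theo.G}
There is a unique smooth section $G$ of $\pi^*S^2(V^-)^*$ such that
\begin{equation}\label{adm}
\F(e_i)=\omega_i+G(\nu_j\wedge\nu_k).
\end{equation}
On each fibre it satisfies, for $c,c'\in V^-$,
\begin{equation}\label{poisson}
\Delta\,G(c,c')=2m\,h(c,c')-\langle F(c),F(c')\rangle .
\end{equation}
\end{theo}

Uniqueness is clear. We prove existence by computing the components of $\F$ in turn. In the next two
lemmas, $G$ denotes any smooth symmetric solution of \eqref{poisson}. The proof of the first lemma shows
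that there is one.

\begin{lem}\label{lem.mixed}
We have $a(u,e_i)=0$, and for $c\in V^-$,
\[
a(u,c)=-\sum_lI_l\,d_XG(c,u_l).
\]
\end{lem}
\begin{proof}
Differentiating $\omega_i=F(e_i)$ and using \eqref{cartan1} gives
$\L_{\tilde u}\omega_i=F(\partial_ue_i)+d_Xa(u,e_i)$. By Lemma \ref{lem.conn}, $a(u,e_i)$ is closed. It is
also coclosed, so it vanishes.

For the second formula we may assume that $u$ is pure, say of type $1$. Choose the frame so that the
$\sigma_i$ vanish at the point $b$ under consideration, and denote $\L_{\tilde u}$ at $b$ by a dot. Then
$\dot\omega_1=F(u_1)$ and $\dot\omega_2=\dot\omega_3=0$, so $\dot I_1=0$.

Regard $c\in V^-_b$ as a constant vector. On nearby fibres, $F(c)$ is an invariant form plus
$\sum q(c,e_l)\,\omega_l$. The coefficients of $\omega_2$ and $\omega_3$ vanish to first order. Hence
$\dot F(c)$ is exact of type $(1,1)$, say $\dot F(c)=d_X(I_1d_X\phi)$.

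The trace of $F(c)$ with respect to $\omega_1$ equals $2m\,q(c,e_1)$. Differentiating this identity gives
\[
\Delta\phi-\langle F(c),F(u_1)\rangle=2m\,q(c,u_1).
\]
So \eqref{poisson} is solvable, and $\phi+G(c,u_1)$ is constant. The forms $a(u,c)$ and $I_1d_X\phi$ are
both coclosed and have the same differential, so they coincide.
\end{proof}

\begin{lem}\label{lem.hor}
There are $2$-forms $\lambda_i$ on $B$ such that $\F(e_i)=\omega_i+G(\nu_j\wedge\nu_k)+\lambda_i$.
\end{lem}
\begin{proof}
Only the horizontal components remain. Put $t_i=\F(e_i)(\tilde u,\tilde v)$ and
$\tau_i=G(\nu_j\wedge\nu_k)(u,v)$. Apply \eqref{cartan2} to the constant vector $c=e_i(b)$. Since
$a(\cdot,e_i)$ vanishes identically, we obtain
\begin{equation}\label{comm}
Y\hook\omega_i=d_Xt_i+a(u,v_i)-a(v,u_i).
\end{equation}
By Lemma \ref{lem.mixed}, this reads
\[
I_iY^\flat=d_Xt_i+I_j\,d_X\tau_k-I_k\,d_X\tau_j .
\]
Applying $-I_i$ gives
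\[
Y^\flat+\sum_lI_l\,d_X\tau_l=-I_i\,d_X(t_i-\tau_i).
\]
The left-hand side does not depend on $i$. Hence $d_X(t_i-\tau_i)=-I_k\,d_X(t_j-\tau_j)$, and this form is
coclosed. So $t_i-\tau_i$ is harmonic on each fibre, and therefore constant.
\end{proof}

The forms $\lambda_i$ are the error mentioned in the introduction. The next lemma will show that they have
the same algebraic shape as the term containing $G$.

\begin{lem}\label{lem.int}
Let $\Xi$ be a closed invariant $(4m-4)$-form on a compact hyper-K\"ahler manifold $X$. There is a
symmetric endomorphism field $K$, depending linearly on $\Xi$, such that for all functions $\phi,\psi$
\[
\int_X\omega_i\wedge\Xi\wedge I_l\,d\phi\wedge I_p\,d\psi
=\epsilon_{ilp}\int_X\langle K\,d\phi,d\psi\rangle\,\vol .
\]
\end{lem}
\begin{proof}
Define skew endomorphisms $J_i$ by
$\omega_i\wedge\Xi\wedge\alpha\wedge\beta=\langle J_i\alpha,\beta\rangle\,\vol$. As $\Xi$ is invariant, the
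$J_i$ transform under the unit quaternions like the $I_i$. So $J_i$ commutes with $I_i$ and anticommutes
with $I_j$ and $I_k$. It follows that $-J_iI_i$ is symmetric and commutes with all $I_l$. Conjugation by
a quaternion that permutes the $I_l$ cyclically shows that it does not depend on $i$. Call it $K$, so
that $J_i=KI_i$.

The integral now equals $-\int\langle K I_pI_iI_l\,d\phi,d\psi\rangle\,\vol$. If the three indices are
distinct, then $I_pI_iI_l=-\epsilon_{ilp}$. Otherwise $I_pI_iI_l=\pm I_n$ for some $n$. The integral is
then $\pm\int\omega_n\wedge\Xi\wedge d\phi\wedge d\psi$, which vanishes by Stokes' theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.G}]
Let $(c_A)$ be an $h$-orthonormal basis of $V^-$. Decompose according to the horizontal degree:
\[
\F(e_l)=\omega_l+t_l,\qquad \F(c_A)=F_A+a_A+t_A .
\]
By Lemma \ref{lem.mixed}, $a_A=-\sum_{l,D}\nu_l^D\wedge I_l\,d_XG_{AD}$. The components of $\Theta$ of
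horizontal degree $0$, $1$ and $2$ are
\begin{gather*}
\Theta_0=\sum\omega_l^2-\sum F_A^2,\qquad \Theta_1=-2\sum F_A\wedge a_A,\\
\Theta_2=2\sum\omega_l\wedge t_l-2\sum F_A\wedge t_A-\sum a_A^2 .
\end{gather*}
The part of $\F(e_i)\wedge\Theta^m$ that contributes to the fibre integral is
\[
t_i\wedge\Theta_0^m+m\,\omega_i\wedge\Theta_0^{m-1}\wedge\Theta_2
+\tbinom m2\,\omega_i\wedge\Theta_0^{m-2}\wedge\Theta_1^2 .
\]
The forms $\Theta_0$, $F_A$ and $\vol$ are invariant, while the $\omega_l$ transform as a vector. Hence,
pointwise,
\[
\omega_i\wedge F_A\wedge\Theta_0^{m-1}=0,\qquad
\omega_i\wedge\omega_l\wedge\Theta_0^{m-1}=\tfrac13\,\delta_{il}\sum_p\omega_p^2\wedge\Theta_0^{m-1}.
\]
The expression therefore reduces to
$t_i\wedge\varrho+\sum_{A,B}\omega_i\wedge\Xi_{AB}\wedge a_A\wedge a_B$, where
\begin{align*}
\varrho&=\Theta_0^m+\tfrac{2m}{3}\sum_p\omega_p^2\wedge\Theta_0^{m-1},\\
\Xi_{AB}&=-m\,\delta_{AB}\,\Theta_0^{m-1}+2m(m-1)\,F_A\wedge F_B\wedge\Theta_0^{m-2}.
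\end{align*}
By \eqref{fujiki}, $\int_X\varrho=C\neq0$. The forms $\Xi_{AB}$ are closed on the fibres, invariant, and
symmetric in $A,B$. Let $K_{AB}$ be the endomorphisms given by Lemma \ref{lem.int}, and put
\[
H_{DE}=\sum_{A,B}\int_X\langle K_{AB}\,d_XG_{AD},\,d_XG_{BE}\rangle\,\vol .
\]
This is a symmetric bilinear form on $V^-$ that depends only on $d_XG$. We have
\[
a_A\wedge a_B=-\sum\nu_l^D\wedge\nu_p^E\wedge I_l\,d_XG_{AD}\wedge I_p\,d_XG_{BE}.
\]
So Lemmas \ref{lem.int} and \ref{lem.hor} turn condition iii) of Theorem \ref{theo.F} into
\[
0=\pi_*\big(\F(e_i)\wedge\Theta^m\big)
=\Big(\int_XG\,\varrho-2H\Big)(\nu_j\wedge\nu_k)+C\,\lambda_i .
\]
We are still free to add to $G$ a symmetric form that is constant on each fibre. Since $C\neq0$, we can
use this freedom to arrange
\begin{equation}\label{norm}
\int_XG\,\varrho=2H .
\end{equation}
With this choice, $\lambda_i=0$.
\end{proof}

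\begin{df}
We call $G$ the \emph{Green tensor} of the family. More generally, a closed $V^*$-valued $2$-form on $\X$
is \emph{admissible} if it satisfies \eqref{adm} for some symmetric tensor $G$.
\end{df}

\begin{rem}
Equations \eqref{poisson} and \eqref{norm} determine the Green tensor on a fibre from the metric of that
fibre alone. No differential equation on $B$ has to be solved.
\end{rem}

\section{The canonical quaternion-K\"ahler metric}

\subsection{General existence}

Let $T=V^*/\Lambda$. By Theorem \ref{theo.F}, there is a principal $T$-bundle $P\to\X$ with a connection
form $\theta$ such that $d\theta=\F$. If $B$ is simply connected, then so is $\X$, and $(P,\theta)$ is
unique up to isomorphism.

\begin{theo}[Existence of the canonical metric]\label{theo.main}
Let $\X\to B$ be a $V$-family with Green tensor $G$. Put $\Psi=s\,h+G$ and
\[
M=\{(p,s)\in P\times\R\ :\ s>0,\ \Psi\text{ is positive definite}\}.
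\]
Then \eqref{metric} is a $T$-invariant quaternion-K\"ahler metric on $M$. Its dimension is $4N$ with
$N=m+r+1$, and $\Scal=-4N(N+2)$. The same holds for every connection whose curvature is admissible.
\end{theo}
\begin{proof}
The expression \eqref{metric} does not depend on the frame $(e_i)$. From \eqref{de} and \eqref{adm} we get
\begin{equation}\label{dtheta}
d\theta_i=\omega_i+G(\nu_j\wedge\nu_k)+\nu_i\wedge\theta^-
+\sigma_k\wedge\theta_j-\sigma_j\wedge\theta_k ,
\end{equation}
where $\nu_i\wedge\theta^-=\sum_A\nu_i^A\wedge\theta(c_A)$. Define
\[
A_i=\sigma_i+\frac{\theta_i}{s},\qquad \Omega_i=dA_i+A_j\wedge A_k .
\]
By \eqref{dsigma} and \eqref{dtheta}, all terms containing some $\sigma_l$ cancel, and
\begin{equation}\label{Omega}
\Omega_i=\frac1{s^2}\big(-ds\wedge\theta_i+\theta_j\wedge\theta_k\big)
+\frac1s\big(\omega_i-\theta^-\wedge\nu_i+\Psi(\nu_j\wedge\nu_k)\big).
\end{equation}
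At a given point, choose $(c_A)$ to diagonalize $\Psi$, with eigenvalues $\psi_A>0$. Then $\Omega_i$ is the
sum of $\omega_i/s$ and of the blocks \eqref{block} built from
\[
(\varepsilon^0,\varepsilon^l)=\Big(-\frac{ds}{s},\,\frac{\theta_l}{s}\Big)\qquad\text{and}\qquad
(\varepsilon^0,\varepsilon^l)=\Big(-\frac{\theta(c_A)}{\sqrt{s\psi_A}},\,\sqrt{\frac{\psi_A}{s}}\;\nu_l^A\Big).
\]
Together with the cotangent space of the fibre $X_b$, these $1$-forms give a coframe, because the period
map is a local diffeomorphism. So the $\Omega_i$ are the fundamental forms of an almost
quaternion-hermitian structure with metric \eqref{metric}.

Differentiating the definition of $\Omega_i$ gives $d\Omega_i=A_k\wedge\Omega_j-A_j\wedge\Omega_k$. Both
assertions now follow from Theorem \ref{theo.swann}.
\end{proof}

\begin{rem}\label{rem.nat}
The forms $\F$ and $G$ are characterized intrinsically. Suppose that $B$ is simply connected. Then every
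automorphism of the family that acts on $V_\Z$ by an isometry lifts to an isometry of $M$, uniquely up to
$T$.
\end{rem}

\subsection{Properties of the canonical metric}

\begin{theo}[Curvature and holonomy]\label{theo.prop}
The manifold $(M,g)$ has the following properties.
\begin{enumerate}[\normalfont 1)]
\item As $s\to\infty$, we have $|R^g|=s\,|R^{g_X}|+O(s^{1/2})$, locally uniformly on $\X$.
\item It is not locally homogeneous, and its restricted holonomy group is $\Sp(N)\Sp(1)$.
\item Suppose that the smallest eigenvalue of $G$ at a point of $\X$ is $-s_0<0$. Then the curvature is
unbounded as $s\downarrow s_0$ over that point. In particular, $g$ cannot be extended there.
\end{enumerate}
\end{theo}
\begin{proof}
1) Put $z=s^{-1/2}$ and $\Psi_1=h+z^2G$. Take a local orthonormal coframe $\varepsilon^\alpha$ of the
fibres. An orthonormal coframe of $g$ is
\[
z\,\varepsilon^\alpha,\qquad \Psi_1^{1/2}\nu_i,\qquad z^2\,\Psi_1^{-1/2}\theta^-,\qquad
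z^2\theta_i,\qquad \frac{ds}{s}.
\]
Its structure functions have the form $z^{-1}f$, with $f$ smooth on $\X\times[0,\epsilon)$ locally. The
form $d\theta=\F$ contributes only bounded terms, since $z^2\varepsilon^\alpha\wedge\varepsilon^\beta$ has
bounded norm. At $z=0$, the functions $f$ with three fibre indices are the structure functions of
$(\varepsilon^\alpha)$ on $X_b$, and all others vanish.

On $T$-invariant functions, the dual frame acts as $z^{-1}$ times the frame of $X_b$ in the fibre
directions. In the other directions it acts through bounded vector fields on $\X$ and through
$z\partial_z$. The curvature is a universal expression, quadratic in the structure functions and linear in
their derivatives. Hence $R^g=z^{-2}(R^{g_X}+O(z))$ in this frame.

2) The fibres are not flat, so by 1) the function $|R^g|$ is not constant. The manifold $M$ is connected
and $g$ is Einstein, hence analytic. So no open subset is locally homogeneous, and in particular none is
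locally symmetric. A quaternion-K\"ahler manifold with $\Scal\neq0$ is locally irreducible
\cite[Ch.~14]{Bes}. In Berger's list, the only subgroup of $\Sp(N)\Sp(1)$ that allows nonzero Ricci
curvature is the group itself.

3) Let $c$ be a unit eigenvector for $-s_0$, and let $\xi=-q(c,\cdot)\in V^*$. On the curve in the
$s$-direction, the corresponding Killing field satisfies $|\xi|^2=1/(s(s-s_0))$. The curve reaches $s_0$ in
finite length. Since $\nabla^2\xi$ is linear in $R^g$ and $\xi$, bounded curvature would keep $|\xi|$
bounded by Gronwall's lemma.
\end{proof}

\subsection{The cone and the associated $3$-$(\alpha,\delta)$-Sasaki manifold}\label{sec.cone}

Let $\hat M\to M$ be the $\SO(3)$-bundle of all frames $(e_i)$. The forms $A_i$ and $\Omega_i$ are globally
defined on it, and $A$ is the connection of the quaternionic structure.

\begin{cor}
For all $\alpha,\delta$ with $\alpha\delta<0$, the manifold $\hat M$ carries a $3$-$(\alpha,\delta)$-Sasaki
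structure with $\eta_i=A_i/(2\delta)$ and horizontal metric $-g/(4\alpha\delta)$.
\end{cor}
\begin{proof}
Let $\varphi_i$ be $I_i$ on $\ker A$, and put $\varphi_i\xi_j=\xi_k$ on the vertical space. In the
conventions of \cite{AD}, the horizontal part of the fundamental form is
$\Phi_i^{\mathcal H}=\Omega_i/(4\alpha\delta)$. So
$d\eta_i=2\alpha\,\Phi_i^{\mathcal H}-2\delta\,\eta_j\wedge\eta_k$, which is the defining equation.
\end{proof}

By Swann's construction \cite{Sw}, the forms $\varpi_i=d(ts\,A_i)$ make $\hat M\times\R^+_t$ a
hyper-K\"ahler cone of signature $(4N,4)$.

\begin{cor}[Reduction]
The hyper-K\"ahler moment map of the $T$-action on the cone is $(te_1,te_2,te_3)\in V^3$. Each connected
component of a level set fibres over some $X_b$, with fibre the product of $T$ and an interval. On it,
$\varpi_i$ is the pull-back of $t\,\omega_i$. Thus every metric of the family, with every scale and every
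frame, is the quotient of a level set by its null foliation.
\end{cor}
\begin{proof}
We have $\varpi_i=d(t\theta_i+ts\sigma_i)$. So $\xi\hook\varpi_i=-d(t\,\xi(e_i))$ for $\xi\in V^*$. On a
component of a level set, $t$, $b$ and the frame are constant. Hence $\nu_i$ and $\sigma_i$ restrict to
zero, and \eqref{dtheta} gives $\varpi_i=t\,\omega_i$.
\end{proof}

\section{Other admissible forms}

\subsection{A deformation with quaternionic contact conformal infinity}

Let $\kappa$ be a closed $V^*$-valued $2$-form on $B$ such that
\begin{equation}\label{kappa}
\kappa(e_i)=G^1(\nu_j\wedge\nu_k)
\end{equation}
for a symmetric form $G^1$. Then $\F+\kappa$ is admissible, with tensor $G+G^1$. There are global
solutions of \eqref{kappa} with $G^1$ positive.

\begin{lem}\label{lem.kappa}
There is an exact form $\kappa$ on $\Gr$ satisfying \eqref{kappa} with $G^1\geq h$.
\end{lem}
\begin{proof}
Fix $w\in V$ with $q(w,w)=1$, and let $w^-$ be its component in $V^-$. We use vector notation for the
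triples
\[
\mu_i=q(w,e_i),\qquad n_i=h(w^-,\nu_i),\qquad E_i=n_j\wedge n_k,\qquad R_i=h(\nu_j\wedge\nu_k).
\]
Put $\rho=|\mu|$, so that $\rho\geq1$. Let $D=d+\sigma\times$ be the covariant differential on triples. By
\eqref{de} and \eqref{dsigma},
\[
D\mu=-n,\qquad Dn=\mu\times R,\qquad DR=0,\qquad d\rho=-\frac{\mu\cdot n}{\rho}.
\]
Define
\[
\beta=\frac{\mu\cdot R}{\rho}-\frac{\mu\cdot E}{\rho^3},\qquad \gamma=-\frac{\mu\times n}{\rho}.
\]
Both $\mu\cdot R/\rho$ and $\mu\cdot E/\rho^3$ have the differential
$\rho^{-3}(\mu\cdot n)\wedge(\mu\cdot R)-\rho^{-1}\sum n_l\wedge R_l$. So $\beta$ is closed. The identity
$(\mu\cdot n)\wedge(\mu\times n)=\rho^2E-\mu\,(\mu\cdot E)$ gives
\[
D\gamma=\rho R+\frac{E}{\rho}-\mu\,\beta .
\]
The form $\kappa=\beta\,q(w,\cdot)+d\big(\sum\gamma_l\,q(e_l,\cdot)\big)$ does not depend on the frame. It
is closed, hence exact on $\Gr$. Finally $\kappa(e_i)=\mu_i\beta+(D\gamma)_i=\rho R_i+E_i/\rho$. This is
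\eqref{kappa} with $G^1=\rho\,h+\rho^{-1}h(w^-,\cdot)^2$.
\end{proof}

\begin{theo}[Conformal infinity]\label{theo.qc}
Let $B'\subset B$ be open and relatively compact. For all large $\lambda$, the admissible form
$\F+\lambda\kappa$ defines a quaternion-K\"ahler metric on all of $P|_{B'}\times(0,\infty)$. Its conformal
infinity at $s=0$ is the quaternionic contact structure $\mathcal H=\bigcap\ker\theta_i$ on $P|_{B'}$.
\end{theo}
\begin{proof}
As $\kappa$ is exact, $\F+\lambda\kappa$ is the curvature of a connection $\theta$ on the same bundle $P$.
The fibres are compact, so $G_\lambda=G+\lambda G^1$ is positive definite over $B'$ for large $\lambda$.
Theorem \ref{theo.main} then applies for all $s>0$. By \eqref{dtheta},
\[
d\theta_i|_{\mathcal H}=\omega_i-\theta^-\wedge\nu_i+G_\lambda(\nu_j\wedge\nu_k).
\]
These are the fundamental forms of the hyperhermitian metric
$g_{\mathcal H}=g_X+\sum G_\lambda(\nu_i,\nu_i)+G_\lambda^{-1}(\theta^-,\theta^-)$. So $\mathcal H$ is
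quaternionic contact. Formula \eqref{metric} reads
\[
g=s^{-2}\Big(ds^2+\sum\theta_i^2\Big)+s^{-1}\big(g_{\mathcal H}+O(s)\big),
\]
which is the asymptotic form used to define the conformal infinity in \cite{Biq}.
\end{proof}

\subsection{Classification}

Let $V$ be any vector space with a form $q$ of signature $(3,r)$, $r\geq1$, and let $T$ be a torus with Lie
algebra $V^*$. Suppose that $T$ acts freely and isometrically on a quaternion-K\"ahler manifold $M$ with
$\Scal=-4N(N+2)$. On the bundle of quaternionic frames, with connection $A$, the moment maps $\mu_i$ are
the $V$-valued functions given by $\xi(\mu_i)=A_i(\xi)$.

We call the action \emph{conformal} if $\mu_i=e_i/s$ with $q(e_i,e_l)=\delta_{il}$ and $s>0$. The metrics of
Theorem \ref{theo.main} have this property.

\begin{theo}[Classification of conformal torus actions]\label{theo.class}
For a conformal action, the map $(\langle e_1,e_2,e_3\rangle,s):M/T\to\Gr\times\R^+$ is a submersion with
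hyper-K\"ahler fibres. Suppose that it is proper onto its image, and that the fibres are connected and
simply connected with holonomy $\Sp(m)$, $m\geq1$.

Then, after rescaling $q$, the space $V$ is a rational subspace of the second cohomology of the fibre.
Locally over $\Gr\times\R^+$, the metric is \eqref{metric} for a $V$-family and an admissible form
$\F+\kappa$, where $\F$ is the canonical form and $\kappa$ is a closed form on the base satisfying
\eqref{kappa}.
\end{theo}
\begin{proof}
Choose the frame $(e_i)$ locally on $\Gr$; this determines a quaternionic frame on $M$. Define
$\nu_i,\sigma_i$ by \eqref{de}, and put $\theta_i=s(A_i-\sigma_i)$.

\smallskip\noindent
\emph{The shape of the metric.} Contracting $\Omega_i=dA_i+A_j\wedge A_k$ with $\xi\in V^*$ gives
\begin{equation}\label{moment}
I_i\xi^\flat=-\frac{\xi(\nu_i)}{s}+\frac{\xi(e_i)\,ds+\xi(e_j)\,\theta_k-\xi(e_k)\,\theta_j}{s^2}.
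\end{equation}
At a given point, take first $\xi=q(e_l,\cdot)$. Then \eqref{moment} yields $\theta_i=-I_i\,ds$ and
$\xi^\flat=\theta_l/s^2$. Since $\theta_l(\xi)=1$, the forms $-ds/s$ and $\theta_i/s$ are an orthonormal
block \eqref{block}.

Next take those $\xi$ that vanish on all $e_i$. They are orthogonal to this block, and
$I_i\xi^\flat=-\xi(\nu_i)/s$. In particular $g(I_i\xi,\xi')=0$ for any two of them, because $T$ preserves
the $e_i$. Define $\Psi$ and $\theta^-$ by
\[
g(\xi,\xi')=\frac{\Psi^{-1}(\xi,\xi')}{s},\qquad \xi^\flat=\frac{\Psi^{-1}(\xi,\theta^-)}{s}.
\]
Then $\theta=(\theta_i,\theta^-)$ is a connection on $M\to M/T$.

The orthogonal complement $W$ of all these blocks is quaternionic. Put $\omega_i=s\,\Omega_i$ on $W$,
extended by zero on $W^\perp$. Then \eqref{metric} and \eqref{Omega} hold, and the map to $\Gr\times\R^+$ is
a submersion with vertical space $W$. Reversing the computation in Theorem \ref{theo.main}, the curvature
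$\F'=d\theta$ satisfies
\begin{equation}\label{adm2}
\F'(e_i)=\omega_i+G'(\nu_j\wedge\nu_k),\qquad G':=\Psi-s\,h .
\end{equation}
The $\omega_i$ are thus closed on the fibres, which are therefore hyper-K\"ahler. Since $\F'$ is closed,
\begin{equation}\label{bianchi}
d\big(\F'(e_i)\big)=\nu_i\wedge\F'+\sigma_k\wedge\F'(e_j)-\sigma_j\wedge\F'(e_k).
\end{equation}

\smallskip\noindent
\emph{Independence of $s$.} Let $S$ and $\tilde u$ be the lifts to $M/T$, orthogonal to $W$, of
$\partial_s$ and of a vector field $u$ on $\Gr$. Put $\zeta=S\hook\F'$. By \eqref{adm2}, $\zeta(e_i)=0$.
Contracting \eqref{bianchi} with $S$ gives
\begin{equation}\label{LS}
\L_S\omega_i+(SG')(\nu_j\wedge\nu_k)=-\nu_i\wedge\zeta .
\end{equation}
Evaluate this on $(\tilde u,Y)$ with $Y\in W$. The result is $\omega_i([S,\tilde u],Y)=\zeta(u_i)(Y)$. For
$u$ pure of type $1$, the equation with $i=2$ gives $[S,\tilde u]=0$. The equation with $i=1$ then gives
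$\zeta|_W=0$. The other types are treated alike.

Now evaluate \eqref{LS} on $(\tilde u,\tilde v)$. Pure vectors of types $j$ and $k$ give $SG'=0$. Pure
vectors of types $i$ and $l\neq i$ give $\zeta(u_i)(\tilde v)=0$. Hence $\zeta=0$, and $\L_S\omega_i=0$. So
$\theta$, $\omega_i$ and $G'$ descend along $S$ to a family of compact hyper-K\"ahler manifolds over an open
subset of $\Gr$.

\smallskip\noindent
\emph{Comparison with the canonical form.} Evaluating \eqref{bianchi} on $\tilde u$ and two vertical
vectors gives $\L_{\tilde u}\omega_i=\F'(\partial_ue_i)$ on the fibres. Take $u$ pure, at a point where the
$\sigma_l$ vanish. By Lemma \ref{lem.tangent}, $\F'(c)|_W$ is primitive of type $(1,1)$ for $c\in V^-$. It
is closed, hence harmonic. It also follows that the volume of the fibres is constant.

The map $\iota:c\mapsto[\F'(c)|_W]$ has rational image, being the Chern class of a torus bundle. It sends
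$e_i$ to $[\omega_i]$. By Fujiki's relation, the Beauville--Bogomolov square of $\iota(e_1)$ is constant as
$e_1$ ranges over an open subset of the quadric $q=1$. So $\iota$ is a similarity, and we rescale $q$ to
make it an isometry. We now have a $V$-family, and the lifts $\tilde u$ are those of Lemma \ref{lem.conn}.

Let $a'$ be the mixed components of $\F'$. By \eqref{cartan1}, $a'(u,c)-a(u,c)$ is closed on the fibres; by
\eqref{adm2}, $a'(u,e_i)=0$. So \eqref{comm} holds for both $\F$ and $\F'$, with the same $Y$. Take $u$
pure of type $j$ and $v$ pure of type $i$. Then $u_i=0$, and $t_i=0$ for both forms. So
$a'(u,v_i)=a(u,v_i)$, and hence $a'=a$.

By Theorem \ref{theo.F}, $\kappa=\F'-\F$ is a closed form on the base. Subtracting \eqref{adm} from
\eqref{adm2} gives \eqref{kappa}.
\end{proof}

\section{Appendix: Examples}

\begin{exs}[Degenerate $3$-$(\alpha,\delta)$-Sasaki manifolds]
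Let $r=0$. Then $B$ is a point and $d\theta_i=\omega_i$. The manifold $P$ is $3$-$(\alpha,\delta)$-Sasaki
with $\alpha=-\frac12$ and $\delta=0$, and \eqref{metric} is the cusp \eqref{cusp}.
\end{exs}

\begin{exs}[K3 surfaces]
For $m=1$ we have $K_{AB}=-\delta_{AB}$ and $\varrho=(10+\sum|F_A|^2)\,\vol$. The Green tensor is therefore
determined by
\begin{gather*}
\Delta G_{AB}=2\delta_{AB}-\langle F_A,F_B\rangle,\\
\int_XG_{AB}\Big(10+\sum_D|F_D|^2\Big)\vol=-2\sum_D\int_X\langle dG_{AD},dG_{BD}\rangle\,\vol .
\end{gather*}
Rational subspaces $V$ give quaternion-K\"ahler manifolds of every dimension $4(r+2)$ with $0\leq r\leq19$.

Let $r=19$. By the global Torelli theorem \cite[Ch.~12]{Bes}, we may take for $B$ the complement, in a
component of $\Gr$, of the walls orthogonal to the $(-2)$-classes. The walls have codimension three, so $B$
is simply connected. We obtain a single $84$-dimensional manifold with holonomy $\Sp(21)\Sp(1)$, whose cone
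has every Ricci-flat K3 metric as a reduction.

For $r\geq1$ these metrics are incomplete. Indeed, suppose that $G_{AA}$ is constant on a fibre. Then $F_A$
is a closed anti-self-dual form of constant length, so it defines an almost K\"ahler structure for the
opposite orientation. A compact almost K\"ahler Einstein manifold with $\Scal\geq0$ is K\"ahler \cite{Sek}.
So $F_A$ would be parallel, which contradicts holonomy $\Sp(1)$. The normalization now forces $G_{AA}$ to
be negative somewhere on each fibre, and Theorem \ref{theo.prop} 3) applies.
\end{exs}

\begin{exs}[The other known deformation types]
For $V=H^2(X,\R)$, the dimensions are as follows.
\[
\begin{tabular}{|l|c|c|}\hline
$X$ & $b_2(X)$ & $\dim M$\\ \hline\hline
$\mathrm{K3}^{[m]}$, $m\geq2$ & $23$ & $4m+84$\\ \hline
generalized Kummer, $m\geq2$ & $7$ & $4m+20$\\ \hline
O'Grady, $m=3$ & $8$ & $36$\\ \hline
O'Grady, $m=5$ & $24$ & $108$\\ \hline
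\end{tabular}
\]
The proofs use no classification, so they apply equally to any further deformation type.
\end{exs}

\end{document}
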